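\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\tb}{\bar\theta}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tbe}{\tilde\beta}
\begin{document}

\title{Aharonov-Bohm Scattering on the Moyal Plane to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two-body problem for a nonrelativistic scalar field coupled to a
Chern-Simons field on the noncommutative plane. Its amplitude was previously
known to one loop and for small noncommutativity $\theta$. We obtain every
phase shift, to all orders in the couplings and for any $\theta$, from a
convergent series. The commutative limit exists if and only if the quartic
coupling obeys $m^2\lambda^2\le 2g^4/\kappa^2$. It describes Aharonov-Bohm
scattering plus an inverse square potential, which vanishes only for
$|\lambda|=g^2/m|\kappa|$. At this critical coupling we find the leading
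noncommutative corrections in closed form; they include a fractional power of
$\theta$. For $m^2\lambda^2>2g^4/\kappa^2$ the amplitude is log-periodic and
there are infinitely many two-body bound states, even if $\lambda$ is
repulsive.
\end{abstract}
\maketitle

\section{Introduction}

In a noncommutative field theory the Moyal phases cut off the nonplanar
graphs, and the divergences so removed return as singularities at small
$\theta$ \cite{reviews,mixing}. Perturbation theory alone cannot tell whether
these singularities destroy the commutative limit or sum to something finite.
Nonrelativistic models are a good place to decide this, because they conserve
particle number.

The noncommutative Aharonov-Bohm (AB) effect has been studied in quantum
mechanics by expanding in $\theta$ \cite{qm,falomir}. Anacleto, Gomes, da Silva
and Spehler \cite{AGSS} treated it in field theory, with a scalar field coupled
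to a Chern-Simons (CS) field. They computed the one-loop amplitude for small
$\theta$ and found a term in $\ln\theta$ which cancels at a critical value of
the quartic coupling, much as the ultraviolet logarithm does in the commutative
model \cite{BL}. Fermions and a coherent state version of the model were later
treated perturbatively \cite{later}. Exact amplitudes are known for the
interaction $\phi^\dagger*\phi^\dagger*\phi*\phi$, whose bubble graphs form a
geometric series \cite{Bak,GLL}. That ordering is not gauge invariant, however,
and we know of no result beyond one loop for the gauge theory.

In this work we solve the two-particle sector of the model of \cite{AGSS}. The
Gauss law reduces it to a three-term recurrence in each partial wave, and a
generating function turns the recurrence into a pair of first order equations.
Let $\tb=\theta{\bf p}^2$, with ${\bf p}$ the momentum in the center-of-mass
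frame, and define
\begin{equation}
\alpha=-\frac{g^2}{2\pi\kappa},\qquad \beta=\frac{m\lambda}{2\pi}.
\end{equation}
For $-1/2<\alpha<1$ and any real $\beta$ we find the following.

1. The phase shifts at arbitrary $\tb$ are given by Eq.~(\ref{delta}). The loop
expansion of each of them converges at weak coupling.

2. The limit $\theta\to0$ exists if and only if $\beta^2\le2\alpha^2$. It is AB
scattering supplemented by the potential $(\alpha^2-\beta^2)/m\rho^2$, where
$\rho$ is the distance between the particles.

3. For $\beta^2>2\alpha^2$ there is an infinite, asymptotically geometric tower
of bound states.

4. At $\beta=\pm\alpha$ the limit is the exact AB amplitude. The corrections to
it, Eqs.~(\ref{high}) and (\ref{swave}), contain $\tb^{1\pm\alpha}$. Thus the
amplitude is not analytic in $\theta$ even at the critical coupling.

Our solution reproduces the tree amplitude of \cite{AGSS} for all $\tb$. At one
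loop it differs from theirs, and we trace the difference in the logarithms to
two numerical factors in that calculation. Correcting them doubles the critical
coupling.

Section II derives the two-body Hamiltonian. In Section III we solve it, study
small $\tb$, and compare with the Coulomb gauge graphs. The Conclusions discuss
the scope of the results, and the asymptotic estimates are proved in two
Appendices.

\section{Noncommutative Two-Body Hamiltonian}

The action is that of \cite{AGSS} at its gauge invariant point
$\lambda_1=\lambda_2=\lambda$,
\begin{eqnarray}
S&=&\int d^3x\Big[\frac{\kappa}{2}\varepsilon^{\mu\nu\sigma}
\Big(A_\mu*\partial_\nu A_\sigma+\frac{2ig}{3}A_\mu*A_\nu*A_\sigma\Big)
+i\phi^\dagger*D_t\phi\nonumber\\
&&-\frac{1}{2m}({\bf D}\phi)^\dagger*({\bf D}\phi)
-\frac{\lambda}{2}\,\phi*\phi^\dagger*\phi*\phi^\dagger\Big],
\end{eqnarray}
with $D_\mu\phi=\partial_\mu\phi+igA_\mu*\phi$, $\varepsilon^{012}=1$,
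$[x^1,x^2]=i\theta$ and $\theta>0$. We do not fix a gauge. As in \cite{AGSS},
the coupling $\alpha$ is treated as continuous.

Represent the fields by matrices on the Fock space of
$a=(x^1+ix^2)/\sqrt{2\theta}$, so that $\int d^2x=2\pi\theta\,{\rm Tr}$, and put
\begin{equation}
\Phi=\sqrt{2\pi\theta}\,\phi,\qquad
Z=a+ig\sqrt{\theta/2}\,(A_1+iA_2).
\end{equation}
Then $\sqrt{\theta/2}\,(D_1+iD_2)\Phi=Z\Phi-\Phi a$. The canonical structure is
as follows.

(i) The entries of $\Phi$ are bosonic annihilation operators. Gauge
transformations act only on their left index.

(ii) The CS kinetic term $\kappa A_2\dot A_1$ gives
\begin{equation}
[Z_{kl},Z_{k'l'}]=0,\qquad
[Z_{kl},(Z^\dagger)_{k'l'}]=-\alpha\,\delta_{kl'}\delta_{lk'}.\label{ccr}
\end{equation}

(iii) The Gauss law $\kappa F_{12}=g\,\phi*\phi^\dagger$ is the matrix equation
\begin{equation}
ZZ^\dagger-Z^\dagger Z=1+\alpha\,\Phi\Phi^\dagger.\label{gauss}
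\end{equation}

(iv) With $|X|^2=X^\dagger X$, the Hamiltonian is
\begin{equation}
H=\frac{1}{2m\theta}{\rm Tr}\big(|Z\Phi-\Phi a|^2+|Z^\dagger\Phi-\Phi a^\dagger|^2\big)
+\frac{\lambda}{4\pi\theta}{\rm Tr}\,(\Phi\Phi^\dagger)^2 .
\end{equation}

A two-particle wave function carries a left and a right index for each
particle, and takes values in the state space of the CS field. Let $Z_i$ be the
matrix $Z$ acting on the left index of particle $i$, and let $K$ exchange the
two left indices. These operators are covariant, so they preserve the Gauss
law. Equation (\ref{ccr}) says that $[Z_1,Z_2^\dagger]=-\alpha K$. Now let
(\ref{gauss}) act on the left index of particle $i$. In the normal ordered
$\Phi\Phi^\dagger$, the other particle contributes $K$ and particle $i$ itself
contributes a multiple of the identity.

The latter constant is divergent, as are those produced by reordering operators
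in (\ref{gauss}) and in $H$. We fix them by two renormalization conditions: an
isolated particle feels no magnetic field, and its energy is ${\bf p}^2/2m$.
Accordingly $\alpha$ is the renormalized statistical parameter, which includes
any shift of the CS level. On physical states we then have
\begin{equation}
[Z_1,Z_2]=0,\quad [Z_1,Z_2^\dagger]=-\alpha K,\quad
[Z_i,Z_i^\dagger]=1+\alpha K,\quad KZ_1=Z_2K .
\end{equation}
This is the exchange algebra of the Calogero model \cite{exchange}. Its origin
in a matrix constraint is familiar from Hamiltonian reduction and from the
matrix CS model of the quantum Hall effect \cite{matrix}.

Right multiplication by $a$ acts on particle $i$ as an ordinary creation
operator $b_i^\dagger$. Hence
\begin{equation}
H=\frac{1}{2m\theta}\sum_{i=1,2}\{Z_i-b_i^\dagger,\,Z_i^\dagger-b_i\}
+\frac{\lambda}{2\pi\theta}K .
\end{equation}
The sums $Z_1+Z_2$ and $b_1+b_2$ are undeformed oscillators which commute with
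the differences and their adjoints, so the center of mass moves freely. From
now on $Z=(Z_1-Z_2)/\sqrt2$, $b=(b_1-b_2)/\sqrt2$ and $P=Z-b^\dagger$. The
relative Hamiltonian is $h/m\theta$, where
\begin{equation}
h=\tfrac12\{P,P^\dagger\}+\beta K,\qquad
[Z,Z^\dagger]=1+2\alpha K,\qquad KZ=-ZK.\label{h}
\end{equation}

We take the representation that reduces to the free one at $\alpha=0$, in which
the state annihilated by $Z$ has $K=1$. It has an orthonormal basis
$|n,r\rangle$ on which $K=(-1)^n$ and
\begin{equation}
Z|n,r\rangle=\sqrt{[n]}\,|n-1,r\rangle,\quad
b|n,r\rangle=\sqrt r\,|n,r-1\rangle,\quad [n]=n+\alpha-\alpha(-1)^n .
\end{equation}
Positivity of the norm requires $\alpha>-1/2$. The assumption $\alpha<1$ is made
only to simplify the estimates.

The number $j=n-r$ is conserved and equals minus the orbital angular momentum.
Bose symmetry selects even $j$, but odd $j$ will be useful as an auxiliary
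problem. The label $r$ is gauge invariant and measures the distance,
$\rho^2\simeq4\theta r$. For fixed $j$ and $k=\min(n,r)$, the equation
$h\psi=E\psi$ reads
\begin{equation}
\big(n+r+1+\alpha+(-1)^n\beta-E\big)\psi_k
=\sqrt{[n]r}\,\psi_{k-1}+\sqrt{[n+1](r+1)}\,\psi_{k+1}.\label{jac}
\end{equation}
The off-diagonal entries grow linearly, so $h$ is essentially self-adjoint by
Carleman's criterion. In scattering, $E=\tb$.

\section{Particle-Particle Scattering}

The phase shifts are defined by
$\psi_k\propto k^{-1/4}\cos(2\sqrt{Ek}-\pi|j|/2-\pi/4+\delta_j)$ at large $k$,
where $2\sqrt{Ek}\simeq|{\bf p}|\rho$. In the normalization of \cite{AGSS}, the
amplitude at the scattering angle $\varphi$ is
\begin{equation}
{\cal A}(\varphi)=\frac{4}{im}\sum_{j\ \rm even}(S_j-1)\,e^{-ij\varphi},
\qquad S_j=e^{2i\delta_j}.\label{amp}
\end{equation}

\subsection{Exact Phase Shifts}

We distinguish case I, $j\ge0$, from case II, $j\le0$. Either may be used for
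$j=0$. Write $[n]!=[1]\cdots[n]$ and $\psi_k=(r!/[n]!)^{\pm1/2}c_k$, with the
upper sign in case I. The right side of (\ref{jac}) becomes
$[n]c_{k-1}+(r+1)c_{k+1}$ in case I and $rc_{k-1}+[n+1]c_{k+1}$ in case II. For
$G(t)=\sum_kc_kt^k$ this gives, respectively,
\begin{eqnarray}
(1-t)^2G'(t)&=&\big[(j+1+\alpha)(1-t)-E\big]G(t)+(-1)^j(\beta-\alpha t)\,G(-t),
\nonumber\\
(1-t)^2G'(t)&=&\big[(|j|+1-\alpha/t)(1-t)-E\big]G(t)+(\beta+\alpha/t)\,G(-t).
\label{G}
\end{eqnarray}
Each is a linear system for the pair $G(\pm t)$. The points $t=0,\infty$ are at
worst regular singular, and the only other singular points are $t=\pm1$. Hence
$G$ is analytic in the plane cut along the real half-lines $|t|\ge1$.

To treat both cases together, put $t=\tanh(s/2)$ and use the notation
\begin{equation}
\begin{array}{c|cccccc}
&\nu&\ta&\tbe&T(s)&\zeta&d\\ \hline
{\rm I}&\ j+\alpha\ &\ (-1)^j\alpha\ &\ (-1)^j\beta\ &\ \tanh(s/2)\ &\ 1\ &\ 1/2\\
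{\rm II}&|j|-\alpha&-\alpha&\beta&\coth(s/2)&t^\alpha&\ 1/2+\alpha
\end{array}
\end{equation}
Note that $\nu>-1$, and that $\psi_k\sim{\rm const}\cdot k^{-\nu/2}c_k$ because
$[n]!\sim{\rm const}\cdot\Gamma(n+1+\alpha)$. The substitution
\begin{equation}
G(\pm t)=\zeta^{-1}(1\mp t)^{-\nu-1}\exp\big(-\tfrac12Ee^{\pm s}\big)f_{1,2}(s)
\end{equation}
removes the diagonal terms of (\ref{G}) and leaves
\begin{equation}
f_1'=v(s)f_2,\qquad f_2'=-v(-s)f_1,\qquad
v(s)=\tfrac12\big[\tbe-\ta T(s)\big]e^{E\sinh s-\nu s}.\label{f}
\end{equation}
We normalize $G$ so that the analytic functions $f_{1,2}/\zeta$ equal 1 at
$s=0$. Continuing through ${\rm Re}\,s>0$, define
\begin{equation}
f_\infty=\lim_{x\to+\infty}f_1(x+i\pi)\quad(E>0),\qquad
f_\infty=\lim_{x\to+\infty}f_1(x)\quad(E<0).
\end{equation}

In Appendix A we prove that the bound states are precisely the zeros of
$f_\infty$ at $E<0$. We also prove that, for $E=\tb>0$, $f_\infty$ does not
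vanish and
\begin{equation}
\delta_j=\frac\pi2\,(|j|-\nu)-\arg f_\infty .\label{delta}
\end{equation}

In case I, iteration of (\ref{f}) gives the explicit series
\begin{equation}
f_\infty=1+\sum_{l\ge1}(-1)^{\lfloor l/2\rfloor}
\int_{s_l\prec\dots\prec s_1}\!\!ds_1\cdots ds_l\;
v(s_1)\,v(-s_2)\,v(s_3)\cdots v\big((-1)^{l-1}s_l\big),\label{series}
\end{equation}
where the points are ordered along a path from $0$ to $\infty+i\pi$. Let the
path end on the line ${\rm Im}\,s=\pi$. There $v$ decays faster than any
exponential, and
\begin{equation}
|v(-s)|\int_s^{\infty+i\pi}|v(s')\,ds'|=O(e^{-{\rm Re}\,s}).
\end{equation}
Grouping the integrations in consecutive pairs, we bound the $l$th term by
$C^l/\lfloor l/2\rfloor!$, uniformly for bounded complex couplings. So
(\ref{series}) converges for all couplings, and $f_\infty$ is entire in $\alpha$
and $\beta$.

In case II one starts the same iteration at a point $s_0>0$, with the initial
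values supplied by the power series of $G$. The result is analytic for
${\rm Re}\,\alpha>-1/2$ and all $\beta$. In both cases $f_\infty=1$ in the free
theory, and so the expansion of $\delta_j$ in the couplings has a nonzero
radius of convergence.

\subsection{Commutative Limit and Bound States}

Put $\epsilon=-E$ and $F(\epsilon)=(\epsilon/2)^{-\nu/2}f_\infty$. Scattering
corresponds to $\epsilon=e^{-i\pi}\tb$, where $\delta_j=\pi|j|/2-\arg F$. The
behavior at small $\epsilon$ is governed by the exponent
\begin{equation}
\mu=\mu_j=\sqrt{(j+\alpha)^2+\alpha^2-\beta^2}.\label{mu}
\end{equation}
In Appendix B we prove that, if $\mu$ is not an integer,
\begin{equation}
F(\epsilon)=C_+(\epsilon)\,(\epsilon/2)^{-\mu(\epsilon)/2}
+C_-(\epsilon)\,(\epsilon/2)^{\mu(\epsilon)/2},\label{F}
\end{equation}
with $C_\pm(\epsilon)$ and $\mu(\epsilon)$ analytic near $\epsilon=0$. Moreover
$C_\pm(0)={\cal C}(\pm\mu)$ and $\mu(\epsilon)=\mu-\mu'\epsilon+O(\epsilon^2)$,
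where
\begin{eqnarray}
{\cal C}(\mu)&=&\frac{2^{-\mu-1}\,\Gamma(d)\,\Gamma(\mu)\,\Gamma(1+\mu)\,(\mu+\nu+\tbe-\ta)}
{\Gamma\big(1+\frac{\mu-\ta}{2}\big)\,\Gamma\big(d+\frac{\mu+\ta}{2}\big)\,
\Gamma\big(1+\frac{\mu+\nu}{2}\big)},\label{C}\\
\mu'&=&\frac{\alpha\,[\alpha(j+\alpha)-\beta]}{\mu\,(1-\mu^2)}.\label{mup}
\end{eqnarray}
For positive noninteger $\mu$ and ${\cal C}(\mu)\ne0$ it follows that
\begin{equation}
\delta_j=\frac\pi2\big(|j|-\mu-\mu'\tb\big)+R\sin\pi\mu+O(\tb^2+\tb^{2\mu}),
\qquad R=\frac{{\cal C}(-\mu)}{{\cal C}(\mu)}\Big(\frac{\tb}{2}\Big)^{\mu}.
\label{exp}
\end{equation}
For even $j$ we have $\nu+\tbe-\ta=|j|+\beta$. There are two regimes.

1. Let $\beta^2\le2\alpha^2$. Then $\mu_0\ge0$, and
$\mu_j^2\ge j(j+2\alpha)>0$ for $|j|\ge2$. For $\mu>0$ all the Gamma functions
in (\ref{C}) have positive arguments. The remaining factor, $\mu+|j|+\beta$,
vanishes only for $j=0$ and $\beta=-|\alpha|$. Apart from that one wave, whose
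limit is found in the next subsection,
\begin{equation}
\lim_{\theta\to0}S_j=e^{i\pi(|j|-\mu_j)}.\label{lim}
\end{equation}
Appendix B shows that this also holds when $\mu_j$ is an integer or zero. Since
$|S_j|=1$, the $S$ matrix converges strongly and ${\cal A}(\varphi)$ converges
as a distribution.

By (\ref{mu}), the limit is the $S$ matrix of a commutative AB flux together
with the potential
\begin{equation}
V(\rho)=\frac{\alpha^2-\beta^2}{m\rho^2}.\label{V}
\end{equation}
It reduces to pure AB scattering if and only if $\beta=\pm\alpha$. The
logarithms of perturbation theory come from expanding $\tb^{\mu_j}$ in the
couplings, so in this regime they do not signal a singular limit.

2. Let $\beta^2>2\alpha^2$, and write $\mu_0=i\omega$ with
$\omega=\sqrt{\beta^2-2\alpha^2}$. Now ${\cal C}(\pm i\omega)$ are nonzero
complex conjugates. With $\vartheta=\arg{\cal C}(i\omega)$, Eq.~(\ref{F}) gives
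\begin{equation}
F=2|{\cal C}(i\omega)|\cos\Big(\frac\omega2\ln\frac\epsilon2-\vartheta\Big)
+O(\epsilon\ln\epsilon),
\end{equation}
and the error is of the same order after applying $\epsilon\,d/d\epsilon$.
Hence there are infinitely many $s$-wave bound states, with energies
\begin{equation}
-\frac{\epsilon_N}{m\theta}=-\frac{2}{m\theta}
\exp\Big[\frac{2\vartheta-(2N+1)\pi}{\omega}\Big]\,[1+o(1)],\qquad N\to\infty .
\end{equation}
At positive energy the same formula gives, up to an error in $\delta_0$ that
vanishes with $\tb$,
\begin{equation}
\tan\delta_0=-\tanh\frac{\pi\omega}{2}\,
\tan\Big(\frac\omega2\ln\frac{\tb}{2}-\vartheta\Big).
\end{equation}
Thus $S_0$ is asymptotically periodic in $\ln\theta$ and has no commutative
limit. This is the behavior of a supercritical inverse square potential, known
from the Efimov effect \cite{efimov}. It occurs for both signs of $\lambda$,
and at $g=0$ it occurs for every $\lambda\ne0$.

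\subsection{Corrections at the Critical Coupling}

Let $\beta=\pm\alpha\ne0$, that is, $|\lambda|=g^2/m|\kappa|$. This is the
critical coupling of the commutative theory \cite{BL} and the self-dual
coupling of the noncommutative one \cite{solitons}. Since
$[P,P^\dagger]=2\alpha K$, we have $h=PP^\dagger$ for the upper sign and
$h=P^\dagger P$ for the lower one. For $|j|\ge2$, Eq.~(\ref{exp}) yields
\begin{equation}
\delta_j=-\frac{\pi\alpha}{2}\,{\rm sgn}\,j
+\frac{\pi\alpha^2\,\tb}{2|j+\alpha|\,(j+\alpha\pm1)}
+O(\tb^2+\tb^{|j+\alpha|}).\label{high}
\end{equation}

In the $s$ wave one of ${\cal C}(\pm\mu)$ vanishes, so (\ref{C}) does not give
the first correction directly. We obtain it from the identity
$(1+t)e^{-s}=1-t$. Use case I for the upper sign and case II for the lower. The
identity shows that the problem with $j=0$, $\beta=\pm\alpha$ has the same
function $v(s)$ as the problem with $j=\pm1$, $\beta=\mp\alpha$. The initial
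conditions and the value of $|j|-\nu$ also agree, so by (\ref{delta}) the two
phase shifts are equal.

The second problem has $\ta=-\alpha$, $\tbe=\alpha$, $\mu=\nu=1\pm\alpha$ and
$\mu'=-\alpha/(1\pm\alpha)$. Equation (\ref{C}) gives
$R=\pm\frac12r_\pm(2\tb)^{1\pm\alpha}$, with
\begin{equation}
r_+=\frac{\Gamma(1-\alpha)\,\Gamma(\frac12+\alpha)}{\sqrt\pi\,\Gamma(2+\alpha)},\qquad
r_-=\frac{\sqrt\pi\,\Gamma(1+\alpha)}{\Gamma(2-\alpha)\,\Gamma(\frac12+\alpha)}.
\end{equation}
Inserting this in (\ref{exp}), we find
\begin{equation}
\delta_0=\mp\frac{\pi\alpha}{2}+\frac{\pi\alpha\,\tb}{2(1\pm\alpha)}
-\frac{r_\pm\sin\pi\alpha}{2}\,(2\tb)^{1\pm\alpha}
+O(\tb^2+\tb^{2\pm2\alpha}).\label{swave}
\end{equation}

The leading terms of (\ref{high}) and (\ref{swave}) sum, for
$\varphi\ne0,\pi$, to the exact AB amplitude for identical particles,
\begin{equation}
\lim_{\theta\to0}{\cal A}(\varphi)
=\frac4m\big(i\sin\pi\alpha\,\cot\varphi-\sin\pi\beta\big).
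\end{equation}
To first order in $\alpha$, the two corrections in (\ref{swave}) add up to
$-\pi\alpha\tb/2$. This is the isotropic term $2\tb g^2/m\kappa$ found in
\cite{AGSS}. At finite coupling it splits into two different powers of $\tb$.
The fractional power is the dominant one when the contact interaction is
attractive.

\subsection{Comparison with the Coulomb Gauge}

The graphs of \cite{AGSS} provide an independent test of the Hamiltonian
(\ref{h}). Equation numbers with the prefix AGSS refer to the arXiv version of
that paper.

1. Tree level. To first order, $2i\arg f_\infty$ is the integral of $v$ from
$\infty-i\pi$ to $\infty+i\pi$ through ${\rm Re}\,s>0$. We expand $T$ in powers
of $e^{-s}$ and use Schl\"afli's formula
$\int e^{\tb\sinh s-ns}ds=2\pi iJ_n(\tb)$. For even $j$ the result is
\begin{equation}
\delta_j=-\frac{\pi\beta}{2}J_j(\tb)
-\frac{\pi\alpha}{2}\sum_{n=-\infty}^{\infty}{\rm sgn}(j+n)\,J_n(\tb).
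\end{equation}
Now $e^{i\tb\sin\varphi}=\sum J_n(\tb)e^{in\varphi}$ and
$\cot(\varphi/2)=-i\sum{\rm sgn}(n)\,e^{in\varphi}$, so (\ref{amp}) becomes
\begin{equation}
{\cal A}=-\frac{ig^2}{m\kappa}\Big[\cot\frac\varphi2\,e^{i\tb\sin\varphi}
-\tan\frac\varphi2\,e^{-i\tb\sin\varphi}\Big]-2\lambda\cos(\tb\sin\varphi).
\end{equation}
This agrees with AGSS (3.5) for all $\tb$.

2. One loop. Let $L=\ln(\tb/2)+\gamma$, with $\gamma$ Euler's constant. For
$j=0$ and small $\tb$, Eq.~(\ref{F}) gives
$\tan\delta_0=-\tan(\pi\mu/2)(1-R)/(1+R)$. At weak coupling
$R\simeq e^{\mu L}(\mu-\beta)/(\mu+\beta)$. Through second order, and dropping
terms that vanish with $\tb$,
\begin{equation}
\delta_0=-\frac{\pi\beta}{2}+\frac\pi2(\alpha^2-\beta^2)L,\qquad
\delta_{j\ne0}=-\frac{\pi\alpha}{2}\,{\rm sgn}\,j-\frac{\pi(\alpha^2-\beta^2)}{4|j|}.
\end{equation}
Summing over $j$, we get
\begin{equation}
{\cal A}=-\frac{2ig^2}{m\kappa}\cot\varphi-2\lambda
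+\frac{1}{2\pi m}\Big(\frac{g^4}{\kappa^2}-m^2\lambda^2\Big)
\big[2L+\ln|2\sin\varphi|-i\pi\big].\label{oneloop}
\end{equation}
This differs from AGSS (3.45), so we re-evaluate the graphs. Let
${\bf q}={\bf p}_1-{\bf p}_3$ and ${\bf q}'={\bf p}_1+{\bf p}_3$, where
${\bf p}_1$ is incoming and ${\bf p}_3$ outgoing.

(a) With the vertex $-2i\lambda\cos(\theta\,{\bf p}\wedge{\bf k})$ and the
symmetry factor $1/2$, the bubble is
\begin{equation}
m\lambda^2\!\int\!\frac{d^2{\bf k}}{(2\pi)^2}
\frac{\cos(\theta\,{\bf q}\wedge{\bf k})+\cos(\theta\,{\bf q}'\wedge{\bf k})}
{{\bf k}^2-{\bf p}^2-i0}
\simeq-\frac{m\lambda^2}{2\pi}\big[2L+\ln|2\sin\varphi|-i\pi\big].
\end{equation}
This is one eighth of AGSS (3.9). Its imaginary part, $m\lambda^2/2$, is the one
required by unitarity.

(b) Over the denominator ${\bf k}^2{\bf q}^2({\bf k}-{\bf q})^2$, the three
trigluon numerators in AGSS (3.8) add up to
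$2({\bf k}\wedge{\bf q})^2-2({\bf k}\cdot{\bf q}'){\bf q}^2$. The second term
contributes only at order $\tb\ln\tb$. With a Feynman parameter $x$ and
$w=\theta{\bf q}^2\sqrt{x(1-x)}$, the nonplanar integral of the first term is
\begin{equation}
\frac1{2\pi}\int_0^1dx\,[K_0(w)-wK_1(w)]
\simeq-\frac1{2\pi}\Big[\ln\frac{\theta{\bf q}^2}{2}+\gamma\Big],
\end{equation}
the same as for the triangle graph. The term $3K_0$ in AGSS (3.30) should
therefore be $K_0$. Both graphs carry the factor $-g^4/4m\kappa^2$, and each
occurs twice with ${\bf q}$ and twice with ${\bf q}'$. Their nonplanar parts add
up to $(g^4/\pi m\kappa^2)[L+\ln|2\sin\varphi|]$.

(c) The box graph, AGSS (3.40), is
$-(g^4/2\pi m\kappa^2)[\ln|2\sin\varphi|+i\pi]$.

The sum of (a), (b) and (c) is exactly the one-loop term of (\ref{oneloop}). The
remaining planar term, AGSS (3.20), is proportional to the quartic vertex and
amounts to a finite redefinition of $\lambda$. The critical coupling is thus
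$|\lambda|=g^2/m|\kappa|$, twice the value quoted in \cite{AGSS}.

3. Order $\tb$. For $j\neq0$, the term $-\pi\mu'\tb/2$ in (\ref{exp}) contains
$\pi\alpha^2\tb\,{\rm sgn}(j)/[2(j^2-1)]$. Its sum over $j$ contributes
$i\tb g^4\sin\varphi\,\ln\tan(\varphi/2)/\pi m\kappa^2$ to ${\cal A}$, which is
the last term of AGSS (3.45). There is also a term in $\alpha\beta\tb$. It
corresponds to the graphs with one quartic vertex and one gauge exchange, which
are not included in \cite{AGSS}.

\section{Conclusions}

We have determined the two-body $S$ matrix of the noncommutative CS scalar
theory to all orders and at all energies. The infrared logarithms sum to powers
of $\theta$. For $m^2\lambda^2\le2g^4/\kappa^2$ the commutative limit exists
without fine tuning, but it retains a trace of the noncommutativity in the
potential (\ref{V}). That potential is the position space form of the term
$\ln|2\sin\varphi|$ in (\ref{oneloop}). The critical coupling is the one at
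which it vanishes. For larger $|\lambda|$ the potential becomes supercritical,
bound states accumulate at threshold, and the limit is lost.

The Hamiltonian (\ref{h}) rests on canonical quantization with the
renormalization conditions stated in Section II. Everything deduced from it is
exact. We have checked it against the Coulomb gauge graphs through one loop
only, and the couplings of the two schemes may differ by finite redefinitions.
Sectors with more than two particles remain open.

\appendix
\section{Large Distances}

Regard (\ref{G}) as a system for a pair $(G,\tilde G)$, the physical solution
having $\tilde G(t)=G(-t)$. Put $y=e^s=(1+t)/(1-t)$. For $E\ne0$, the point
$y=\infty$ is an irregular singularity of rank one with distinct leading
exponents. We use the following standard fact \cite{CL}. At such a point of a
$2\times2$ system, the solution that is recessive along the central ray of a
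half-plane of decay keeps its formal asymptotic expansion up to angles less
than $3\pi/2$ from that ray. For $E>0$, Eq.~(\ref{f}) then provides:

(i) an exponential solution which, for $|\arg y|<3\pi/2$, behaves as
\begin{equation}
G_e=(1-t)^{-\nu-1}e^{-Ey/2}\,[1+O(1/y)],\qquad \tilde G_e=O(y^{-2})\,G_e;
\end{equation}

(ii) a second solution with $G,\tilde G=O(1)$ for $|\arg y-\pi|<3\pi/2$.

The upper half of the $t$ plane is $0<\arg y<\pi$. There the physical solution
equals $f_\infty$ times (i), plus a multiple of (ii).

Fold Cauchy's integral for $c_k$ by $t\to-t$ and by complex conjugation. For
large $k$ this gives
\begin{equation}
c_k=\frac1\pi\,{\rm Im}\int_\Gamma\big[G(t)+(-1)^k\tilde G(t)\big]\,t^{-k-1}dt .
\label{cauchy}
\end{equation}
The path $\Gamma$ leaves $t=1$ to the left and runs to infinity through the
first quadrant. The integral converges there because the solutions grow at most
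as a power of $t$.

For the solution (ii), move $\Gamma$ to the ray $\arg(t-1)=\pi/4$. Its
contribution is then seen to be $O(1/k)$.

For the solution (i), call the integral $\pi\chi_k$ and set
$t=1+x\sqrt{E/k}$. The large part of the exponent is $\sqrt{Ek}\,(1/x-x)$. Its
steepest descent path leaves $x=0$ to the left and crosses the saddle $x=i$ in
the direction $e^{i\pi/4}$. The term $\tilde G_e$ is smaller by a factor $1/k$.
As in Fej\'er's formula for the Laguerre polynomials \cite{Szego}, we obtain
\begin{equation}
\chi_k=\frac{i\,(k/E)^{\nu/2}}{\sqrt\pi\,(Ek)^{1/4}}\,
e^{-i(2\sqrt{Ek}-\pi\nu/2-\pi/4)}\,[1+O(k^{-1/2})].
\end{equation}
Therefore $c_k={\rm Im}(f_\infty\chi_k)+O(1/k)$. Since $\nu>-1$, the remainder
is negligible, and (\ref{delta}) follows provided $f_\infty\ne0$.

To prove this last point, multiply the system by $t^{-k-1}$ and integrate by
parts along $\Gamma$. The boundary terms vanish for the solution (i), so
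$\chi_k$ satisfies the recurrence of $c_k$ for all large $k$. Then $\chi_k$ and
its conjugate form a basis of solutions, and no nonzero solution is $O(1/k)$.
Hence $f_\infty\ne0$.

Finally let $E<0$. If $f_\infty\ne0$, then $G$ grows like $e^{|E|y/2}$ as
$t\to1^-$. The $c_k$ are then not polynomially bounded, and $\psi$ is not
normalizable. If $f_\infty=0$, the physical solution is the recessive one,
bounded for $|\arg y|<3\pi/2$. Then (\ref{cauchy}) gives $c_k=O(1/k)$, and
$\psi_k=O(k^{-1-\nu/2})$ is square summable.

\section{Small Noncommutativity}

The vector $Y$ with components
$Y_{1,2}=f_{1,2}\,e^{\pm(\nu s+\epsilon\sinh s)/2}$ satisfies
\begin{equation}
Y'=MY,\qquad 2M=(\nu+\epsilon\cosh s)\,\sigma_3+i\tbe\sigma_2-\ta T(s)\,\sigma_1 ,
\end{equation}
where the $\sigma_i$ are the Pauli matrices. Put $z=\epsilon e^s/2$ and
$\eta=e^{-s}$, so that $\epsilon=2z\eta$ and
$\epsilon\cosh s=z(1+\eta^2)$. Let $B$ be the solution with
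$B\simeq(0,1)\,z^{-\nu/2}e^{-z/2}$ as $z\to+\infty$. Since $M$ is traceless, the
Wronskian $W(Y,B)=Y_1B_2-Y_2B_1$ is constant. Its value at $z=\infty$ is $F$.
We compute it by matching $Y$ and $B$ through Floquet solutions, an idea
familiar from black hole scattering \cite{MST}.

1. {\it Floquet solutions.} Write $M=M_0+M_1(z,\eta)$, with $M_1$ analytic and
zero at the origin. The eigenvalues of $M_0$ are $\pm\mu/2$. Let $\tau$ be one
of them, with eigenvector $e$, and let $e'$ be the other eigenvector. We look
for a solution $e^{(\tau+\Delta)s}(e+U)$. Here $\Delta$ is a power series in
$z\eta$, and $U$ is a power series in $z$ and $\eta$. Neither has a constant
term, and $U$ has no terms $(z\eta)^le$. The equation is
\begin{equation}
(z\partial_z-\eta\partial_\eta+\tau-M_0)\,U+\Delta\,e=M_1(e+U)-\Delta\,U .\label{fp}
\end{equation}
The operator acting on $U$ multiplies $z^l\eta^{l'}e$ by $l-l'\ne0$ and
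$z^l\eta^{l'}e'$ by $l-l'+2\tau$.

If $\mu$ is not an integer, the left side of (\ref{fp}) therefore has a bounded
inverse in the norm $\sum|U_{ll'}|\varrho^{\,l+l'}$, with a bound independent of
$\varrho$. In this norm $M_1=O(\varrho)$. So for small $\varrho$, Eq.~(\ref{fp})
is a contraction, and it has a solution analytic in $|z|,|\eta|<\varrho$.

Call the two resulting solutions $Y_\pm$. Their Wronskian is constant, nonzero
and analytic in $\epsilon$. Constancy under $s\to s+2\pi i$ forces their
exponents to be opposite, and we denote these by $\pm\mu(\epsilon)/2$. Now
\begin{equation}
F=\frac{W(Y,Y_-)\,W(Y_+,B)-W(Y,Y_+)\,W(Y_-,B)}{W(Y_+,Y_-)}.
\end{equation}
Evaluate $W(Y,Y_\pm)$ at a fixed small $\eta$. It is analytic in $\epsilon$,
because $Y$ is. Evaluate $W(Y_\pm,B)$ at a fixed small $z$. There $B$ is
analytic in $\epsilon$, which enters the system only through $\eta=\epsilon/2z$.
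The only nonanalytic factor comes from
$e^{\pm\mu(\epsilon)s/2}=(2z/\epsilon)^{\pm\mu(\epsilon)/2}$. This proves
(\ref{F}). It also shows that $C_\pm(0)$ are determined by $Y$ at $z=0$ and by
$B$ at $\eta=0$.

2. {\it The coefficients.} At $z=0$, put $u_\pm=Y_1\pm Y_2$ and $\xi=s/2$. Then
$(\partial_\xi\pm\ta T)u_\pm=(\nu\mp\tbe)u_\mp$, and the solution with our
initial condition is
\begin{equation}
u_+=2\,\Xi^{-\ta}\,{}_2F_1\Big(\frac{\mu-\ta}{2},\frac{-\mu-\ta}{2};d;-\sinh^2\xi\Big),
\end{equation}
where $\Xi=\cosh\xi$ in case I and $\Xi=\sinh\xi$ in case II. By the
hypergeometric connection formula \cite{DLMF}, the part that behaves as
$e^{\mu s/2}$ has the leading term
\begin{equation}
(u_+,u_-)\simeq\frac{2^{-\mu}\,\Gamma(d)\,\Gamma(\mu)\,e^{\mu s/2}}
{\Gamma\big(1+\frac{\mu-\ta}{2}\big)\,\Gamma\big(d+\frac{\mu+\ta}{2}\big)}\,
(\mu-\ta,\ \nu+\tbe).\label{inner}
\end{equation}

At $\eta=0$ the system is solved by Tricomi's function $\Psi$. With
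$\sigma=(\mu+\nu)/2$, the contiguous relations \cite{DLMF} give
\begin{equation}
B=e^{-z/2}z^{\mu/2}\Big(\frac{\ta-\tbe}{2}\,\Psi(\sigma+1,1+\mu,z),\ \Psi(\sigma,1+\mu,z)\Big).
\end{equation}
The part that behaves as $z^{-\mu/2}$ has the leading term
\begin{equation}
B\simeq\frac{\Gamma(\mu)\,z^{-\mu/2}}{2\,\Gamma(1+\sigma)}\,(\ta-\tbe,\ \mu+\nu).
\label{outer}
\end{equation}
The other parts of $Y$ and $B$ follow from $\mu\to-\mu$. Using
$\mu^2=\nu^2+\ta^2-\tbe^2$, one finds that the Wronskian of (\ref{inner}) and
(\ref{outer}) is ${\cal C}(\mu)(\epsilon/2)^{-\mu/2}$. This proves (\ref{C}).

3. {\it The exponent.} The linear terms of $M_1$ are $zM_z+\eta M_\eta$. Here
$M_z=\sigma_3/2$, while $M_\eta=\ta\sigma_1$ in case I and
$M_\eta=-\ta\sigma_1$ in case II. There is no term in $z\eta$. For
$\tau=\mu/2$ the projector on $e$ is $(\tau+M_0)/\mu$, and
$(\tau\mp1-M_0)^{-1}=(\tau\mp1+M_0)/(1\mp\mu)$. Iterating (\ref{fp}) twice, we
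get
\begin{equation}
\Delta=\frac{z\eta}{\mu}\,{\rm tr}\,(\tau+M_0)\Big[
\frac{M_z(\tau-1+M_0)M_\eta}{1-\mu}+\frac{M_\eta(\tau+1+M_0)M_z}{1+\mu}\Big]
+O(\epsilon^2).
\end{equation}
Apart from the denominators, both traces equal
$\alpha[\beta-\alpha(j+\alpha)]/2$. Since $\mu(\epsilon)=\mu+2\Delta$, this
proves (\ref{mup}).

4. {\it Integer exponents.} The construction above is locally uniform in complex
couplings for which $\mu$ is not an integer. Suppose that $\mu$ is a positive
integer at $\beta=\beta_0$. On a small circle around $\beta_0$ it is not, and
there $(\epsilon/2)^{\mu/2}F-{\cal C}(\mu)=O(\epsilon^{1/2})$. The left side is
analytic inside the circle, so the bound holds at $\beta_0$ by the maximum
principle. This gives (\ref{lim}).

If $\mu=0$ at $\beta_0$, apply the same argument to
$F-\sum_\pm{\cal C}(\pm\mu)(\epsilon/2)^{\mp\mu/2}$. The sum is even in $\mu$
and its poles cancel, so it is analytic in $\beta$. At $\beta_0$ we obtain
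$F=F_0+F_1\ln\epsilon+O(\epsilon^{1/2})$, with real constants $F_0$ and $F_1$
which by (\ref{C}) are not both zero. Hence $S_0\to1$, again as in (\ref{lim}).

The same bounds hold on a small torus $|\beta|=2|\alpha|={\rm const}$. By
Cauchy's formula they hold for each Taylor coefficient in the couplings, which
justifies the expansions made in Section III D.

\end{document}
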